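\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\smc}{{\sc Signed Max Cut ATLB}}
\newcommand{\mc}{{\sc Max Cut ATLB}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\title{Optimal Compression of the Maximum Balanced Subgraph Problem Parameterized Above Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed graph is balanced if its negative edges are exactly the edges of some cut. \smc\ asks whether a connected signed graph with $n$ vertices and $m$ edges has a balanced subgraph whose size exceeds the guaranteed value $\frac m2+\frac{n-1}4$ by at least $\frac k4$. Crowston, Gutin, Jones and Muciaccia (2013) gave a kernel with $O(k^3)$ vertices for this problem. Etscheid and Mnich (2018) gave a kernel with $O(k)$ vertices, and hence with $O(k^2)$ edges and bits.

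We give a kernel with $O(k)$ vertices that can be encoded in $O(k^{4/3})$ bits, with deterministic polynomial-time encoding and decoding. The exponent is optimal: unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, the problem cannot be compressed to $O(k^{4/3-\varepsilon})$ bits for any $\varepsilon>0$. We also give a kernel with $O(k^{1.82})$ edges, so the quadratic bound can be beaten even if the output must be a list of edges. All three results hold for Max Cut parameterized above the Edwards--Erd\H{o}s bound as well.
\end{abstract}

\section{Introduction}

A {\em signed graph} is a simple undirected graph each of whose edges is either {\em positive} or {\em negative}. It is {\em balanced} if its vertices can be split into two sets, possibly empty, so that an edge joins the two sets precisely when it is negative. The task of finding a largest balanced subgraph occurs in several applications, see \cite{HBN}. When all edges are negative, it is the NP-hard problem {\sc Max Cut}.

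By a theorem of Poljak and Turz\'ik \cite{PT}, a connected signed graph $G$ with $n$ vertices and $m$ edges always has a balanced subgraph with at least $\frac m2+\frac{n-1}4$ edges. For {\sc Max Cut} this is the Edwards--Erd\H{o}s bound. In {\sc Signed Max Cut Above Tight Lower Bound} (\smc) we are given $G$ and an integer parameter $k\ge0$, and we must decide whether $\frac m2+\frac{n-1}4+\frac k4$ edges can be achieved. The restriction to graphs with only negative edges is called \mc.

Crowston, Jones and Mnich \cite{CJM} showed that \mc\ is fixed-parameter tractable and has a kernel with $O(k^5)$ vertices. Crowston, Gutin, Jones and Muciaccia \cite{CGJM} extended tractability to \smc, and their main theorem is a kernel with $O(k^3)$ vertices. Faria {\em et al.} \cite{FKSS} found smaller kernels on some graph classes, and Etscheid and Mnich \cite{EM} obtained a kernel with $O(k)$ vertices on all graphs. Under the Exponential Time Hypothesis there is no algorithm of running time $2^{o(k)}n^{O(1)}$ \cite{CJM}, so the order of the number of vertices cannot be lowered further.

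This leaves the question of the total size of a kernel. The result of Etscheid and Mnich gives $O(k^2)$ edges and $O(k^2)$ bits, and we are not aware of a better bound on either quantity. For several problems with a linear number of vertices in the kernel, such as {\sc Vertex Cover}, the exponent $2$ is optimal unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ \cite{DvM}.

Our main result is that for \smc\ the right exponent is $4/3$. Theorem \ref{thm:kernel} gives a kernel with $O(k)$ vertices which is encoded in $O(k^{4/3})$ bits. Theorem \ref{thm:lower} shows that, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no compression to $O(k^{4/3-\varepsilon})$ bits, even for \mc\ and even into an arbitrary language.

A graph whose largest balanced subgraph is close to the guarantee may be dense, as a clique with negative edges shows. What we prove is that the adjacency matrix of such a graph is predictable. We guess each entry from entries seen earlier, and we store only the wrong guesses. Every wrong guess also improves a fractional solution, so too many of them certify a {\sc Yes}-instance. Storing the mistakes of an online predictor is a classical idea of learning theory, see \cite{FW}, and our predictor is a variant of the perceptron \cite{Nov}. The fractional solution is controlled by a quadratic potential, and its coordinates are frozen when they become large. Janzer, Tomon and Yip \cite{JTY} use an argument of the latter kind to pass from eigenvalues to large cuts.

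For the lower bound we use cross-composition \cite{BJK}, with the input instances arranged in a square table as in Dell and Marx \cite{DM}. The difficulty is that the gadget selecting one instance contributes to the parameter. We give the instances pseudorandom signs, which makes the spectral norm of the table small, and then a light gadget suffices.

The kernel of Theorem \ref{thm:kernel} is written in a special encoding, and we do not claim that it has only $O(k^{4/3})$ edges. If graphs are required to be given by lists of edges, it is a compression in the sense of \cite{BJK}. For this stricter setting, Theorem \ref{thm:edges} gives a kernel with $O(k^{1.82})$ edges. Its proof adapts a technique from algorithms for finding correlated vectors \cite{Val,Alm}: add up the vectors in groups, and compare the groups by fast matrix multiplication.

\section{Terminology, Notation and Preliminaries}

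We write $[l]$ for $\{1,\dots,l\}$ and $\log$ for the binary logarithm. The $\Ot$-notation hides polylogarithmic factors. For a real $y$, let $\rd(y)=\lfloor y+\frac12\rfloor$, and let $\sgn(y)\in\{-1,0,1\}$ be its sign. By $\|\cdot\|$ we denote the Euclidean norm of a vector and the spectral norm of a matrix, and by $e_v$ a standard unit vector. The principal submatrix of $A$ on an index set $U$ is $A[U]$. All algorithms in this paper are deterministic.

A {\em compression of size $f(k)$} is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance, of at most $f(k)$ bits, of some fixed language. In a {\em kernel}, the output is an instance of the original problem, with parameter bounded by a function of $k$.

The {\em matrix} $A$ of a signed graph has $A_{uv}=1$ if $uv$ is a positive edge, $A_{uv}=-1$ if $uv$ is a negative edge, and $A_{uv}=0$ otherwise. For any symmetric matrix $A$ with zero diagonal and index set $V$, let
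$$\mu(A)=\max\{x^TAx:\ x\in\{-1,1\}^V\}.$$
The average of $x^TAx$ over these vectors is zero, so $\mu(A)\ge0$. The first two lemmas are standard.

\begin{lemma}\label{lem:mu}
Let $G$ be a connected signed graph with $n$ vertices and matrix $A$. Then $(G,k)$ is a {\sc Yes}-instance if and only if $\mu(A)\ge n-1+k$.
\end{lemma}
\begin{proof}
A subgraph is balanced if and only if, for some $x\in\{-1,1\}^V$, each of its edges $uv$ satisfies $A_{uv}x_ux_v=1$. For a given $x$, exactly $\frac m2+\frac14x^TAx$ of the $m$ edges of $G$ satisfy this equation.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $A$ be symmetric with zero diagonal. If $y\in[-h,h]^V$, then $y^TAy\le h^2\mu(A)$. In particular, $\mu(A[U])\le\mu(A)$ for all $U\subseteq V$.
\end{lemma}
\begin{proof}
The function $y^TAy$ is affine in each coordinate, so its maximum on the cube is attained at a vertex. For the second claim, extend a vector on $U$ by zeros.
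\end{proof}

Both of our kernels start from the kernel of Etscheid and Mnich.

\begin{theorem}\cite{EM}\label{thm:EM}
An instance $(G,k)$ of \smc\ can be transformed in polynomial time into an equivalent instance $(G',k')$ with $|V(G')|=O(k)$ and $k'\le k$. The same holds for \mc.
\end{theorem}

The next two theorems are used in Section \ref{sec:lower}. An equivalence relation on strings is {\em polynomial} if it is decidable in polynomial time and splits the strings of length at most $l$ into $l^{O(1)}$ classes.

\begin{theorem}\cite{BJK}\label{thm:BJK}
Let $\cal L$ be an NP-hard language with a polynomial equivalence relation, let $\cal Q$ be a parameterized problem, and let $d>0$ be real. Suppose that a polynomial-time algorithm maps any $t$ equivalent strings of length at most $l$ to an instance of $\cal Q$ with parameter at most $t^{1/d}l^{O(1)}$, which is a {\sc Yes}-instance if and only if one of the strings is in $\cal L$. Then $\cal Q$ has no compression of size $O(k^{d-\varepsilon})$ with $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
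\end{theorem}

For $M\in\{-1,1\}^{\sigma\times\sigma}$, let $\val(M)=\max\{a^TMb:\ a,b\in\{-1,1\}^\sigma\}$. By bilinearity, the maximum over $a,b\in[-1,1]^\sigma$ is the same, and in particular it is nonnegative. Computing $\val(M)$ is the Gale--Berlekamp switching game.

\begin{theorem}\cite{RV}\label{thm:RV}
Given a square matrix $M$ with entries $\pm1$ and an integer $h$, it is NP-hard to decide whether $\val(M)\ge h$.
\end{theorem}

The last two theorems are needed only in Section \ref{sec:edges}. The first is a deterministic Johnson--Lindenstrauss lemma.

\begin{theorem}\cite{EIO}\label{thm:JL}
Given $N\ge 2$ rational vectors and $0<\delta<1$, one can find, in time polynomial in the input size and $1/\delta$, a rational matrix $J$ with $O(\delta^{-2}\log N)$ rows such that $\bigl|\|Jw\|^2-\|w\|^2\bigr|\le\delta\|w\|^2$ for each given vector $w$.
\end{theorem}

The second follows from Le Gall's bound $\omega(1,1,\frac12)\le2.046681$ on the exponent of rectangular matrix multiplication.

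\begin{theorem}\cite{LG}\label{thm:LG}
For some integer $t_0\ge2$, there is a bilinear algorithm over $\mathbb Q$ that multiplies a $t_0^2\times t_0$ matrix by a $t_0\times t_0^2$ matrix with at most $t_0^{4.094}$ nonscalar multiplications.
\end{theorem}

\section{Kernelization}\label{sec:kernel}

This section shows how to encode the kernel in $O(k^{4/3})$ bits. By Theorem \ref{thm:EM} and Lemma \ref{lem:mu}, we only have to deal with matrices $A$ for which both the order and $\mu(A)$ are $O(k)$. We first describe a procedure that encodes all of a matrix except for a principal submatrix of at most a third of its order. We then apply the procedure repeatedly.

Let $A$ be a symmetric integer matrix with zero diagonal and a linearly ordered index set $U$. Let $L$ be a positive integer, and define
$$\Phi(x)=2x^TAx-L\|x\|^2.$$
The procedure maintains a vector $x\in\mathbb Z^U$, a set $B$ of {\em active} vertices, a set $F$ of {\em frozen} vertices, and a first-in first-out queue.

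\begin{center}
\fbox{~\begin{minipage}{0.9\textwidth}
{\sc Scan}$(A,L)$

\smallskip
Start with $x=0$, $B=F=\emptyset$, and the vertices of $U$ in the queue in increasing order. While the queue is not empty, remove its first vertex $v$ and {\em visit} $v$ as follows.
\begin{enumerate}
\item Set $z=Le_v$. For each $u\in B$ in increasing order, record the {\em residual} $\rho=\rd((Az)_u/L)$ and then set $z_u=\sgn(\rho)$.
\item Choose and record a {\em direction} $\eta\in\{-1,1\}$ with $\Phi(x+\eta z)\ge\Phi(x)+\Phi(z)$. Replace $x$ by $x+\eta z$.
\item If $v\notin F$, add $v$ to $B$. Then, for each $u\in B$ with $|x_u|=4L$ in increasing order, move $u$ from $B$ to $F$ and append $u$ to the queue.
\end{enumerate}
\end{minipage}~}
\end{center}

A direction exists in Step 2, because $\Phi(x+z)+\Phi(x-z)=2\Phi(x)+2\Phi(z)$. A vertex becomes active at the end of its first visit. If it is frozen later, it gets one more visit and never becomes active again. Thus there are at most $2|U|$ visits, and $v\notin B$ during Step 1. Moreover, all first visits precede all second visits. In the statements below, $F$ is the final set of frozen vertices.

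\begin{lemma}\label{lem:decode}
From $U$, $L$ and the recorded residuals and directions, one can compute in polynomial time the set $F$ and all entries $A_{uv}$ with $u\in U\setminus F$ and $v\in U$.
\end{lemma}
\begin{proof}
The recorded numbers determine every vector $z$ and every change of $x$, $B$, $F$ and the queue. So we can replay the procedure without knowing $A$.

We claim that $A[B]$ is known at the start of each visit. This holds initially. Suppose that it holds at the start of a visit to $v$, and let $u\in B$. Since $A_{uv}$ is an integer, the residual recorded for $u$ is
$$\rho=A_{uv}+\rd\Bigl(\frac1L\sum_{w\in B,\ w<u}A_{uw}z_w\Bigr).$$
The sum is known, and so we learn $A_{uv}$ for every $u\in B$. Only $v$ can be added to $B$ in this visit, so the claim is preserved.

At the end $B=U\setminus F$, and hence $A[U\setminus F]$ is known. If $v\in F$, then all vertices of $U\setminus F$ are active during the second visit to $v$, and this visit reveals the remaining entries $A_{uv}$.
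\end{proof}

\begin{lemma}\label{lem:few}
Let $n=|U|$, and suppose that $\mu(A)\le s$ and $L\ge50s/n$. Let $R$ be the sum of the absolute values of all residuals. Then $|F|\le n/3$ and $R\le3nL^2$.
\end{lemma}
\begin{proof}
Consider Step 1 of a visit. At its start, $\Phi(z)=-L^3$. When a vertex $u$ is processed, $z_u$ is still zero; let $y=(Az)_u$ at this moment. If $\rho=0$, then $z$ does not change. Otherwise $y$ has the sign of $\rho$, and $|y|\ge L(|\rho|-\frac12)$. As $A_{uu}=0$, setting $z_u=\sgn(\rho)$ increases $z^TAz$ by $2|y|$ and $\|z\|^2$ by $1$. It therefore increases $\Phi(z)$ by
$$4|y|-L\ge 4L|\rho|-3L\ge L|\rho|.$$
There are at most $2n$ visits, so by Step 2 the final vector $x$ satisfies
\begin{equation}\label{eq:low}
\Phi(x)\ge LR-2nL^3.
\end{equation}

Now follow one coordinate $x_u$. It is zero until the first visit to $u$, where it becomes $\pm L$. While $u$ is active, it is an integer that changes by at most $1$ per visit, and $u$ is frozen as soon as $|x_u|=4L$. After that it changes only once, by $\pm L$, at the second visit to $u$. Hence at the end $|x_u|\le5L$ for all $u$, and $|x_u|\ge3L$ for $u\in F$. By Lemma \ref{lem:cube},
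\begin{equation}\label{eq:up}
\Phi(x)\le50L^2s-9L^3|F|\le nL^3-9L^3|F|.
\end{equation}
Inequalities (\ref{eq:low}) and (\ref{eq:up}) give $R+9L^2|F|\le3nL^2$, and both bounds follow.
\end{proof}

\begin{theorem}\label{thm:encode}
Let $A$ be a symmetric integer matrix of order $n$ with zero diagonal, and let $s\ge n$ be an integer. In polynomial time, we can either conclude that $\mu(A)>s$ or produce a string of $O(s^{4/3})$ bits from which $A$ can be recovered in polynomial time.
\end{theorem}
\begin{proof}
Let $U_0=[n]$. In round $j=0,1,\dots$, as long as $U_j\ne\emptyset$, put $n_j=|U_j|$ and $L_j=\lceil50s/n_j\rceil$, and run {\sc Scan}$(A[U_j],L_j)$. Let $U_{j+1}$ be the final set of frozen vertices, and let $R_j$ be the sum of the absolute values of the residuals. If a conclusion of Lemma \ref{lem:few} fails, then $\mu(A)\ge\mu(A[U_j])>s$ and we stop. Otherwise, since $L_j\le51s/n_j$, every round satisfies
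$$n_{j+1}\le n_j/3\qquad\mbox{and}\qquad R_j=O(s^2/n_j).$$
By Lemma \ref{lem:decode}, given $s$ and $U_j$, the records of round $j$ determine $U_{j+1}$ and all entries of $A[U_j]$ outside $A[U_{j+1}]$. So it suffices to store $n$, $s$ and the records of all rounds.

We write a positive integer $l$ in a self-delimiting code with $2\lfloor\log l\rfloor+1$ bits. For round $j$, we first store the number of visits, the directions, and one plus the number of nonzero residuals. This takes $O(n_j)$ bits. Let $\rho_1,\rho_2,\dots$ be the nonzero residuals of the round. Let $g_i\ge1$ be the position of $\rho_i$ minus the position of $\rho_{i-1}$ in the sequence of all residuals, where $g_1$ is the position of $\rho_1$. Then $\sum_ig_i\le2n_j^2$ and $\sum_i|\rho_i|=R_j$.

We store $g_i$, $|\rho_i|$ and the sign of $\rho_i$ in $O(\log(2g_i|\rho_i|))$ bits. For each $\theta\in\{\frac14,\frac12\}$, this is $O(g_i^\theta|\rho_i|^{1-\theta})$. By H\"older's inequality, the number of bits used for the residuals of round $j$ is
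$$O\bigl((2n_j^2)^\theta R_j^{1-\theta}\bigr)=O\Bigl(s^{4/3}\bigl(n_j/s^{2/3}\bigr)^{3\theta-1}\Bigr).$$
Take $\theta=\frac14$ if $n_j\ge s^{2/3}$, and $\theta=\frac12$ otherwise. The exponent $3\theta-1$ is then $-\frac14$ and $\frac12$, respectively. Since $n_{j+1}\le n_j/3$, in each of the two ranges the sum over $j$ is bounded by a geometric series with sum $O(s^{4/3})$. All other data take $O(\log s+\sum_jn_j)=O(s)$ bits.
\end{proof}

\begin{theorem}\label{thm:kernel}
\smc\ has a kernel $(G',k')$ with $O(k)$ vertices and $k'\le k$ that can be encoded in $O(k^{4/3})$ bits. Encoding and decoding take polynomial time.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:EM} to obtain $(G',k')$. Then apply Theorem \ref{thm:encode} to the matrix $A$ of $G'$, with $s=|V(G')|+k'=O(k)$. If we learn that $\mu(A)>s$, then the answer is {\sc Yes} by Lemma \ref{lem:mu}, and we output the encoding of a one-vertex graph with parameter $0$. Otherwise we output the encoding of $A$ together with $k'$.
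\end{proof}

Since Theorem \ref{thm:EM} also covers \mc, the same proof yields the following.

\begin{corollary}\label{cor:MC}
\mc\ has a kernel with $O(k)$ vertices that can be encoded in $O(k^{4/3})$ bits.
\end{corollary}

\section{Lower Bound}\label{sec:lower}

We now show that the exponent $4/3$ cannot be improved. To this end, we combine $N^2$ instances of the problem of Theorem \ref{thm:RV} into one instance of \mc\ whose parameter grows roughly as $N^{3/2}$. Since $\val(-M)=\val(M)$, we are free to change the sign of each input matrix.

\begin{lemma}\label{lem:signs}
Fix an integer $q\ge1$. Given matrices $M_{ij}\in\{-1,1\}^{\sigma\times\sigma}$ for $i,j\in[N]$, we can find in polynomial time signs $\eta_{ij}\in\{-1,1\}$ such that the block matrix $C=(\eta_{ij}M_{ij})_{i,j\in[N]}$ satisfies $\|C\|\le2(q+1)\sigma N^{(q+1)/(2q)}$.
\end{lemma}
\begin{proof}
With the convention $i_{q+1}=i_1$, we have
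$$\|C\|^{2q}\le\tr\bigl((CC^T)^q\bigr)=\sum_{i_1,j_1,\dots,i_q,j_q}\Bigl(\prod_{l=1}^q\eta_{i_lj_l}\eta_{i_{l+1}j_l}\Bigr)\tr\Bigl(\prod_{l=1}^qM_{i_lj_l}M_{i_{l+1}j_l}^T\Bigr).$$
Each trace on the right has absolute value at most $\sigma^{2q}$. Each term corresponds to a closed walk $i_1j_1\dots i_qj_qi_1$ in $K_{N,N}$.

Choose the signs independently and uniformly. A term has expectation zero unless its walk uses each edge an even number of times. Such a walk has at most $q$ distinct edges, and hence at most $q+1$ distinct vertices. There are at most $(2N)^{q+1}(q+1)^{2q}$ such walks. So the expectation of the sum is at most
$$(2N)^{q+1}(q+1)^{2q}\sigma^{2q}\le\bigl(2(q+1)\sigma\bigr)^{2q}N^{q+1}.$$
The sum has $N^{2q}$ terms, so its expectation conditioned on the values of some of the signs is computable in polynomial time. We fix the signs one by one, never increasing this expectation.
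\end{proof}

Let $N\ge3$ be odd, let $C$ be given by Lemma \ref{lem:signs}, and put
$$P=\bigl\lceil2(q+1)\sigma^2N^{(q+1)/(2q)}\bigr\rceil\ge\sigma\|C\|.$$
The rows and columns of $C$ are indexed by $[N]\times[\sigma]$, and indices in $[N]$ are read modulo $N$. We build a graph $G$, all of whose edges are negative.

\begin{enumerate}
\item For $i\in[N]$, create the vertex sets $X_i=\{u_{ip},u'_{ip}:p\in[\sigma]\}$ and $Y_i=\{v_{ip},v'_{ip}:p\in[\sigma]\}$. Make each of $X=\bigcup_iX_i$ and $Y=\bigcup_iY_i$ a clique.
\item If $C_{ip,jr}=1$, add the edges $u_{ip}v'_{jr}$ and $u'_{ip}v_{jr}$. If $C_{ip,jr}=-1$, add the edges $u_{ip}v_{jr}$ and $u'_{ip}v'_{jr}$.
\item Create vertices $c_1,\dots,c_N$. Join every $w\in X_i$ to $c_i$ by $P$ paths with two edges, and to $c_{i+1}$ by $P$ paths with three edges. Each path has its own new inner vertices. Do the same for the sets $Y_i$, with new vertices $c'_1,\dots,c'_N$.
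\end{enumerate}

The graph $G$ is simple and connected. It has $n=4N\sigma+2N+12N\sigma P$ vertices, and the paths of Step 3 have $20N\sigma P$ edges in total. Let $A$ be the matrix of $G$, and let
$$K=4N\sigma+40N\sigma P-16\sigma P.$$

\begin{lemma}\label{lem:compose}
$\mu(A)=K+4\max_{i,j}\val(M_{ij})$.
\end{lemma}
\begin{proof}
Consider $x:V(G)\to\{-1,1\}$. An edge contributes $2$ to $x^TAx$ if it is {\em cut}, that is, if its ends have different values. Otherwise it contributes $-2$. Put
$$a_{ip}=\tfrac12\bigl(x(u_{ip})-x(u'_{ip})\bigr),\qquad\bar a_{ip}=\tfrac12\bigl(x(u_{ip})+x(u'_{ip})\bigr),\qquad S_X=\sum_{w\in X}x(w),$$
so that $S_X=2\sum_{i,p}\bar a_{ip}$. Define $b$, $\bar b$ and $S_Y$ from $Y$ in the same way.

The two cliques contribute $4N\sigma-S_X^2-S_Y^2$. The two edges added for the entry $C_{ip,jr}$ contribute $4C_{ip,jr}a_{ip}b_{jr}-4\bar a_{ip}\bar b_{jr}$. Hence, if $D$ is the number of uncut edges on the paths of Step 3,
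\begin{equation}\label{eq:value}
x^TAx=K+4a^TCb-(S_X^2+S_XS_Y+S_Y^2)-4(D-4\sigma P).
\end{equation}
Note that $S_X^2+S_XS_Y+S_Y^2\ge0$.

We first bound (\ref{eq:value}) from above. A path with two edges can be cut completely if and only if its ends have equal values. A path with three edges can be cut completely if and only if its ends have different values. In the other cases, all but one of the edges can be cut.

Call $X_i$ {\em open} if $x(c_i)=x(c_{i+1})$. If $X_i$ is open, then the paths of each $w\in X_i$ have at least $P$ uncut edges, which gives at least $2\sigma P$ for $X_i$. If $X_i$ is not open and $x$ is not constant on $X_i$, then some $w\in X_i$ has $x(w)=x(c_{i+1})\ne x(c_i)$. The paths of $w$ then have at least $2P$ uncut edges.

Let $\alpha$ be the number of sets $X_i$ which are open or on which $x$ is not constant. Let $\gamma$ be the corresponding number for the sets $Y_j$. Since $N$ is odd, at least one $X_i$ and at least one $Y_j$ are open. Therefore $\alpha,\gamma\ge1$ and $D\ge4\sigma P+2P(\alpha+\gamma-2)$. By (\ref{eq:value}),
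\begin{equation}\label{eq:pen}
x^TAx\le K+4a^TCb-8P(\alpha+\gamma-2).
\end{equation}
If $x$ is constant on $X_i$, then $a_{ip}=0$ for all $p$. So $\|a\|^2\le\sigma\alpha$, and likewise $\|b\|^2\le\sigma\gamma$. It follows that
$$4a^TCb\le4\sigma\|C\|\sqrt{\alpha\gamma}\le2P(\alpha+\gamma).$$
If $\alpha+\gamma\ge3$, then (\ref{eq:pen}) gives $x^TAx\le K+P(16-6(\alpha+\gamma))<K$. If $\alpha=\gamma=1$, then $a^TCb$ involves a single block $\eta_{ij}M_{ij}$, and (\ref{eq:pen}) gives $x^TAx\le K+4\val(M_{ij})$.

For the reverse inequality, fix $i$ and $j$. Choose $a^*,b^*\in\{-1,1\}^\sigma$ with $(a^*)^T\eta_{ij}M_{ij}b^*=\val(M_{ij})$. Set $x(c_{i+l})=(-1)^l$ for $l\in[N]$, so that only $X_i$ is open. Give all of $X_{i+l}$ the value $(-1)^l$ for $l\in[N-1]$, and set $x(u_{ip})=a^*_p=-x(u'_{ip})$ for $p\in[\sigma]$. As $N-1$ is even, $S_X=0$. Treat $Y$ in the same way, using $j$ and $b^*$, and choose optimal values on the inner vertices of the paths. Each vertex of $X_i\cup Y_j$ accounts for exactly $P$ uncut path edges, and there are no others. So $D=4\sigma P$, and (\ref{eq:value}) equals $K+4\val(M_{ij})$.
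\end{proof}

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, neither \mc\ nor \smc\ has a compression of size $O(k^{4/3-\varepsilon})$.
\end{theorem}
\begin{proof}
It is enough to consider \mc. Fix $q$ so large that $d=\frac{4q}{3q+1}>\frac43-\varepsilon$. We apply Theorem \ref{thm:BJK} to the language of Theorem \ref{thm:RV}.

Malformed strings and instances $(M,h)$ with $h>\sigma^2$, where $\sigma$ is the order of $M$, form one equivalence class. Instances with $h\le0$ form another. For these classes we output a fixed {\sc No}-instance and a fixed {\sc Yes}-instance, respectively. Two of the remaining instances are equivalent if they have the same $\sigma$ and the same $h$. This relation is polynomial.

Suppose we are given $t$ equivalent instances with $1\le h\le\sigma^2$. By repeating instances, we may assume that they are $(M_{ij},h)$ for $i,j\in[N]$, where $N\ge3$ is odd and $N=O(\sqrt t)$. Construct $G$ as above and set
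$$k=K+4h-(n-1)=28N\sigma P-16\sigma P-2N+4h+1>0.$$
By Lemmas \ref{lem:mu} and \ref{lem:compose}, $(G,k)$ is a {\sc Yes}-instance if and only if $\val(M_{ij})\ge h$ for some $i$ and $j$. The construction takes polynomial time, and
$$k=O(N\sigma P)=O\bigl(\sigma^3N^{(3q+1)/(2q)}\bigr)=O(\sigma^3t^{1/d}).$$
The result now follows from Theorem \ref{thm:BJK}.
\end{proof}

\section{Reducing the Number of Edges}\label{sec:edges}

In this section we obtain a kernel that has subquadratic size as an ordinary graph. We show that if $\mu(A)$ is small, then $x^TAx$ is computed by a small Boolean circuit. We then turn the circuit back into a graph.

Throughout, $A$ is the matrix of a signed graph with vertex set $V$, where $n=|V|\ge2$. Its eigenvalues are $\lambda_1,\dots,\lambda_n$, and $T=\sum_i|\lambda_i|$. Bounds on cuts in terms of $T$ are known, see \cite{RT,BHT}. We include a proof of the version that we need, based on the truncation idea used in \cite{CW}.

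\begin{lemma}\label{lem:energy}
$T\le12\mu(A)\ln n+4$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors with positive eigenvalues. Let $y=\Pi x$, where $x\in\{-1,1\}^V$ is uniformly random. Since $\tr A=0$, the expectation of $y^TAy$ is $\tr(\Pi A\Pi)=T/2$.

The rows of $\Pi$ have norm at most $1$. By Hoeffding's inequality, $|y_u|>\sqrt{6\ln n}$ holds with probability at most $2n^{-3}$ for each $u$. By Lemma \ref{lem:cube}, we have $y^TAy\le6\mu(A)\ln n$, except with probability at most $2n^{-2}$. We always have $y^TAy\le\|A\|\|y\|^2\le n^2$. Hence $T/2\le6\mu(A)\ln n+2$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $s\ge n$ be an integer. In polynomial time, we can either conclude that $\mu(A)>s$ or find positive integers $d_u$ and rational vectors $p_u,q_u$, for $u\in V$, such that
$$A_{uv}=p_u^Tq_v,\qquad\|p_u\|,\|q_u\|\le d_u,\qquad\sum_{u\in V}d_u^2\le200s\lceil\log s\rceil.$$
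\end{lemma}
\begin{proof}
Let $Z=I-(I+A^2)/n^4$. Its eigenvalues lie in $[0,1-n^{-4}]$, and $(I+A^2)^{1/4}=n(I-Z)^{1/4}$. Truncate the binomial series of the right-hand side after $O(n^4\log n)$ terms, so that the error has spectral norm at most $\frac12$. This gives, in polynomial time, a symmetric rational matrix $W$ that is a polynomial in $A$. The eigenvalue of $W$ corresponding to $\lambda_i$ lies between $\frac12(1+\lambda_i^2)^{1/4}$ and $\frac32(1+\lambda_i^2)^{1/4}$.

Let $p_u$ and $q_u$ be the columns of $W$ and of $W^{-1}A$, respectively. Then $p_u^Tq_v=A_{uv}$, and
$$\sum_u\|p_u\|^2\le\frac94\sum_i\sqrt{1+\lambda_i^2}\le\frac94(n+T),\qquad\sum_u\|q_u\|^2\le\sum_i\frac{4\lambda_i^2}{\sqrt{1+\lambda_i^2}}\le4T.$$
Put $d_u=\lceil\max\{\|p_u\|,\|q_u\|\}\rceil$. Then $d_u^2\le2\|p_u\|^2+2\|q_u\|^2+2$, and so $\sum_ud_u^2\le13T+7n$. If $\mu(A)\le s$, this is at most $200s\lceil\log s\rceil$ by Lemma \ref{lem:energy}. If the sum is larger, we therefore report that $\mu(A)>s$.
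\end{proof}

Our Boolean circuits have fan-in at most two, and their size is the number of inputs and gates.

\begin{lemma}\label{lem:circuit}
Let $s\ge n$ be an integer. In time polynomial in $s$, we can either conclude that $\mu(A)>s$ or construct a Boolean circuit of size $O(s^{1.82})$ that computes $x^TAx$ for every $x\in\{-1,1\}^V$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:factor}, and suppose that it returns $d_u,p_u,q_u$. Let $\tau=\lceil s^{1/9}\rceil$ and $\delta=1/(32\tau^2)$.

Call $u$ {\em heavy} if $d_u>\tau$. There are $\Ot(s/\tau^2)=\Ot(s^{7/9})$ heavy vertices. Split the other vertices greedily into groups $V_1,\dots,V_g$, closing a group as soon as the sum of its numbers $d_u$ reaches $\tau$. This sum is at most $2\tau$ in every group. Since $d_u\le d_u^2$, we have $g=\Ot(s/\tau)=\Ot(s^{8/9})$.

Apply Theorem \ref{thm:JL} to the $2n^2$ vectors $p_u/d_u\pm q_v/d_v$. The matrix $J$ has $r=\Ot(s^{4/9})$ rows. By the identity $4y^Tz=\|y+z\|^2-\|y-z\|^2$ and the parallelogram law,
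$$\bigl|(Jp_u)^T(Jq_v)-A_{uv}\bigr|\le\delta d_ud_v.$$
By the triangle inequality, $\|Jp_u\|,\|Jq_u\|\le3d_u$. So we can round the coordinates of $Jp_u$ and $Jq_u$ to fixed-point numbers with $O(\log s)$ bits, obtaining vectors $\hat p_u$ and $\hat q_u$ with $|\hat p_u^T\hat q_v-A_{uv}|\le2\delta d_ud_v$ for all $u$ and $v$.

For $x\in\{-1,1\}^V$, let $y_i=\sum_{u\in V_i}x_u\hat p_u$ and $z_j=\sum_{v\in V_j}x_v\hat q_v$. For all $i,j\in[g]$,
$$\Bigl|y_i^Tz_j-\sum_{u\in V_i}\sum_{v\in V_j}A_{uv}x_ux_v\Bigr|\le2\delta(2\tau)^2=\frac14.$$
The double sum is an integer, so it equals $\rd(y_i^Tz_j)$. Consequently,
\begin{equation}\label{eq:exact}
x^TAx=\sum_{i,j\in[g]}\rd(y_i^Tz_j)+\sum_{u\ \mathrm{or}\ v\ \mathrm{heavy}}A_{uv}x_ux_v,
\end{equation}
where the last sum is over ordered pairs.

The circuit evaluates (\ref{eq:exact}), with $A$ and the vectors $\hat p_u,\hat q_u$ built in as constants. The last sum takes $\Ot(ns^{7/9})=\Ot(s^{16/9})$ gates. The vectors $y_i$ and $z_j$ take $\Ot(nr)=\Ot(s^{13/9})$ gates. Rounding and adding the $g^2$ inner products take $\Ot(s^{16/9})$ gates.

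It remains to compute the inner products. After scaling by a power of two and padding with zeros, they are entries of the product of a $t^2\times t$ integer matrix and a $t\times t^2$ integer matrix. Here $t=\Ot(s^{4/9})$ is the least power of $t_0$ that is at least $\max\{\sqrt g,r\}$. Applied recursively, the algorithm of Theorem \ref{thm:LG} computes this product with $O(t^{4.094})$ arithmetic operations. We clear the denominators of its finitely many coefficients, and divide by the accumulated factor at the end. The recursion has depth $O(\log s)$ and is bilinear, so all intermediate integers have $O(\log s)$ bits. This part thus takes $\Ot(s^{4.094\cdot4/9})$ gates. Since $4.094\cdot\frac49<1.82$ and $\frac{16}9<1.82$, the lemma follows.
\end{proof}

The next lemma is a standard NP-hardness reduction, for which we only need to record the size.

\begin{lemma}\label{lem:back}
From a Boolean circuit of size $l$ with one output, we can construct in polynomial time an instance of \mc\ with $O(l)$ edges and parameter $O(l)$ that is a {\sc Yes}-instance if and only if the circuit is satisfiable.
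\end{lemma}
\begin{proof}
The usual reductions via {\sc 3-Sat} give an equivalent instance of {\sc Not-All-Equal 3-Sat} with $O(l)$ variables and $c=O(l)$ clauses. For each variable, take an edge whose ends represent its two literals. For each clause, take a new triangle and join its three vertices to the three literals of the clause, one each. Finally, add as few edges as possible to make the graph connected. These last edges are bridges, and they can all be cut without affecting the other edges.

Let the graph have $n'$ vertices and $m'=O(l)$ edges. Every cut misses an edge of each clause triangle. So a cut has at least $m'-c$ edges if and only if it contains two edges of each clause triangle and all other edges. Such a cut exists if and only if the formula has a not-all-equal assignment. We take the parameter $\max\{0,\,4(m'-c)-2m'-(n'-1)\}$. If the second number is negative, the required cut exists by the Edwards--Erd\H{o}s bound.
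\end{proof}

\begin{theorem}\label{thm:edges}
\smc\ and \mc\ have kernels with $O(k^{1.82})$ edges and parameter $O(k^{1.82})$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:EM} to obtain $(G',k')$, where $G'$ has $n$ vertices and matrix $A$. If $n=1$, we are done. Otherwise apply Lemma \ref{lem:circuit} with $s=n+k'=O(k)$. If it reports that $\mu(A)>s$, output a fixed {\sc Yes}-instance. If it returns a circuit, extend the circuit to test whether $x^TAx\ge n-1+k'$. By Lemma \ref{lem:mu}, the extended circuit is satisfiable if and only if $(G',k')$ is a {\sc Yes}-instance. Now apply Lemma \ref{lem:back}. The output has only negative edges, so it is an instance of both problems.
\end{proof}

\section{Extensions and Open Questions}

Theorem \ref{thm:encode} allows arbitrary integer entries, and so it also applies to the parameterization above the average. Let $G$ be a signed graph with positive integer edge weights, total weight $w(G)$ and weighted matrix $A$. Then $G$ has a balanced subgraph of weight at least $\frac{w(G)}2+\frac k4$ if and only if $\mu(A)\ge k$. Delete the isolated vertices, and let $n$ vertices remain. The weighted Poljak--Turz\'ik bound \cite{PT} says that $\mu(A)$ is at least the weight of a minimum spanning forest, which is at least $n/2$. Hence either the answer is {\sc Yes}, or $n<2k$ and Theorem \ref{thm:encode} applies with $s=2k$. This gives a compression of size $O(k^{4/3})$. The exponent is again optimal unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, because the threshold $K+4h$ in Section \ref{sec:lower} is $O(N\sigma P)$.

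As a lossless encoding, Theorem \ref{thm:encode} is optimal up to a constant factor, without any complexity assumption. Give the edges of $K_n$ random signs. By Hoeffding's inequality and a union bound, $\mu(A)>2n^{3/2}$ holds with probability at most $2^ne^{-n}<\frac34$. Taking $n=\lfloor(s/2)^{2/3}\rfloor$ and using Theorem \ref{thm:encode}, we see that the number of signed graphs with vertex set $[n]$ for some $n\le s$ and with $\mu(A)\le s$ is $2^{\Theta(s^{4/3})}$.

A gap remains for the number of edges. Theorem \ref{thm:lower} excludes kernels with $O(k^{4/3-\varepsilon})$ edges unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Theorem \ref{thm:edges} gives $O(k^{1.82})$ edges, but its number of vertices and its parameter may be superlinear in $k$. Is there a kernel with $k^{4/3+o(1)}$ edges? Is there a kernel that has both $O(k)$ vertices and $O(k^{2-\varepsilon})$ edges for some $\varepsilon>0$?

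Finally, Crowston {\em et al.} \cite{CGJM} asked about the parameterization above the weighted Poljak--Turz\'ik bound. Lill, Petrova and Weber \cite{LPW} proved that it is fixed-parameter tractable for {\sc Max Cut} with integer weights. Khargeliia and Sagunov \cite{KS} ask whether it has a polynomial kernel, and our results do not answer this question.

\end{document}
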